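\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ut}{\underline{t}}

\title{Efficient Pricing with Tips from One Bipartite Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gonczarowski, Ma and Parkes study a delivery platform that matches buyers, stores, and couriers, and on which buyers may tip before delivery. Their main theorem says that an efficient with-tip equilibrium exists, and can be found in polynomial time, if each courier's cost is a buyer--store term plus a courier--store term, or a buyer--store term plus a courier--buyer term.

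We give a short proof. We solve a single weighted bipartite matching problem, read the allocation from the matching, and read the prices and compensations from its dual solution. The same argument proves their companion theorem on single-minded buyers. It also shows that in all of these markets the platform can reach the optimal welfare without subsidizing any delivery.
\end{abstract}

\section{Introduction}

An order on a delivery platform needs a \emph{buyer}, a \emph{store}, and a \emph{courier}. The platform chooses what buyers are charged and what couriers are paid, and a buyer can make her order more attractive to couriers by adding a \emph{tip}. \citet{GMP}, henceforth GMP, define an equilibrium for such a market. They show that in general every equilibrium may be inefficient, and that the optimal welfare is NP-hard to compute. Their main result is that both obstacles disappear when delivery costs decompose in one of two natural ways.

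Their proof has three stages:
\begin{enumerate}
\item For a fixed allocation, it finds the highest utility that each courier can be given, using maximal Walrasian prices in a market of orders and couriers (their Lemmas 3.2 and 3.3).
\item It shows that an allocation is supported in equilibrium exactly when it induces a maximum-weight matching in a second market, of buyers and stores with tip-adjusted values (their Proposition 3.7 and Lemmas 4.3 and 4.4).
\item It verifies this condition for an efficient allocation by exchanges along alternating paths and cycles. The cases depend on whether all couriers work, whether all stores sell, and where a path begins.
\end{enumerate}
The efficient allocation is computed separately, by a sequence of minimum-cost flow problems. Single-minded buyers are treated with another network and another exchange argument.

This paper shows that all of these steps can be dropped if the allocation and the payments are found together.

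\subsection{Our Results}

Section~\ref{sec:model} recalls the model, and gives two small markets in which equilibria without tips are very inefficient or do not exist.

In Section~\ref{sec:general}, we consider ways of dividing the welfare of an allocation among the agents so that every buyer--store--courier triple receives at least the surplus it could create. We turn any such division into an efficient with-tip equilibrium by an explicit formula (Lemma~\ref{lem:price}). The reason it works is that a deviating buyer must cover the store's share through the price, and a courier's cost and share through the tip. What remains is at most her own share.

In Section~\ref{sec:structure}, we find such a division for structured markets. In each of them one side sits between the other two. We split every agent on that side into two vertices and solve one bipartite matching problem (Lemma~\ref{lem:split}). The two lemmas give GMP's results for decomposable costs (their Theorems 5.1 and 5.2; our Theorem~\ref{thm:costs}) and for single-minded buyers (their Theorems 5.3 and 5.4; our Theorem~\ref{thm:single}).

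We use no result of GMP. The only outside tool is duality for weighted bipartite matching, with its standard algorithm. This duality amounts to the existence of Walrasian equilibria for unit-demand buyers, on which their proof also relies.

The conclusion is stronger than theirs in one respect. GMP let the platform pay a courier more than it collects from the buyer, and they ask what survives without this subsidy. Our equilibria never use it, which answers their question for the structured markets.

\subsection{Related Work}

The model and the theorems reproved here are due to \citet{GMP}, and they also appear in the dissertation of \citet[Chapter 3]{Ma}. We know of no earlier proof by a different route. Two observations of GMP guide our pricing formula: tips can be zero in equilibrium, and a deviating buyer must tip a courier's cost plus that courier's current utility. Our examples are reduced versions of theirs.

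Obtaining prices from an optimal dual solution goes back to the assignment game of \citet{SS}. The divisions we use are the core payoffs of its three-sided version \citep{Quint}. They also occur in GMP's Appendix E, as dual solutions that support a different equilibrium notion, with trade-specific prices and no tips. GMP do not use them to construct with-tip equilibria.

The closest result to Lemma~\ref{lem:split} is the theorem of \citet{Stuart} that supplier--firm--buyer games have a nonempty core; see \citet{OS} and \citet{AN} for related classes of games. The existence claim in our lemma is essentially Stuart's theorem, and we do not claim it as new. We prove it in full, with the classical device of treating an intermediate point as both a source and a destination \citep{Orden}. GMP's flow network likewise duplicates the stores. Our contribution is the passage from core payoffs to with-tip equilibria, together with the observation that this passage and a single matching problem cover all three of GMP's structures.

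\section{Model}\label{sec:model}

We use GMP's model, including their normalization of store costs to zero. The \emph{agents} are $m$ buyers $B$, $n$ stores $S$, and $l$ couriers $D$, with $m,n,l\ge1$. A pair $(b,s)$ is an \emph{order}. It is worth $v_b(s)\ge0$ to buyer $b$, and costs courier $d$ an amount $c_d(b,s)\ge 0$ to deliver. A triple $(b,s,d)$ is a \emph{trade}, with \emph{surplus}
\[
\sigma(b,s,d)=v_b(s)-c_d(b,s).
\]
An \emph{allocation} $\x$ is a set of trades in which no agent appears twice. Its \emph{welfare} $W(\x)$ is the total surplus of its trades, and $\x$ is \emph{efficient} if it maximizes $W$. An allocation assigns an \emph{option} to each buyer (a store, or abstaining) and to each courier (an order, or idling). Abstaining and idling give utility zero.

\paragraph{With tips.} Each store has a price $p_s\ge0$, and each order has a compensation $w_{bs}\ge0$ and a tip $t_{bs}\ge0$. Courier $d$ gets utility $w_{bs}+t_{bs}-c_d(b,s)$ from the order $(b,s)$. The \emph{minimum tip} $\ut_{bs}$ is the least value of $t_{bs}$ with which $b$ can make $(b,s)$ a utility-maximizing option for some courier. Here $b$ may choose all of her own tips, while the compensations and the other buyers' tips stay fixed. Buyer $b$ gets utility $v_b(s)-p_s-\ut_{bs}$ from store $s$.

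\begin{definition}[GMP]\label{def:eq}
A tuple $(\p,\w,\bt,\x)$ is a \emph{with-tip equilibrium} if:
\begin{itemize}
\item[(E1)] each courier is assigned a utility-maximizing option;
\item[(E2)] each buyer is assigned a utility-maximizing option, and $t_{bs}=\ut_{bs}$ on delivered orders;
\item[(E3)] $p_s=0$ for unsold stores, and $w_{bs}=t_{bs}=0$ for undelivered orders.
\end{itemize}
\end{definition}

We call an equilibrium \emph{subsidy-free} if $p_s\ge w_{bs}$ for every delivered order $(b,s)$.

\paragraph{Without tips.} A \emph{without-tip equilibrium} $(\p,\w,\x)$ is defined in the same way, with every $t_{bs}$ and $\ut_{bs}$ replaced by zero.

\begin{example}\label{ex:low}
Fix $\kappa>0$. There is one store $s$ and one courier. Buyer $b_1$ has value $1$ and costs $0$ to serve. Buyer $b_2$ has value $2$ and costs $2+\kappa$ to serve. The optimal welfare is $1$.

Suppose that $b_2$ abstains in a without-tip equilibrium. Then $p_s\ge2$, so $b_1$ abstains too, and the store is unsold at a positive price. This violates (E3). Hence every without-tip equilibrium serves $b_2$ and has welfare $-\kappa$. One such equilibrium has $p_s=2$, $w_{b_1s}=0$, and $w_{b_2s}=2+\kappa$.
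\end{example}

\begin{example}\label{ex:none}
There are two buyers, two stores, and one courier, whose costs are zero. Buyer $b_i$ values $s_i$ at $1$ and the other store at $0$. Every allocation leaves some store $s_i$ unsold. At the price zero required by (E3), buyer $b_i$ strictly prefers $s_i$ to her other options. So there is no without-tip equilibrium.
\end{example}

\section{Pricing in General Markets}\label{sec:general}

This section assumes nothing about valuations or costs. It reduces the search for an efficient equilibrium to the search for the following object, which does not mention prices or tips.

\begin{definition}
A \emph{certificate} $(\x,\y)$ consists of an allocation $\x$ and a \emph{share} $y_a\ge0$ for each agent $a$, such that
\begin{align}
y_b+y_s+y_d&\ge\sigma(b,s,d)\quad\text{for all }(b,s,d)\in B\times S\times D,\label{eq:cover}\\
\textstyle\sum_a y_a&\le W(\x).\label{eq:total}
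\end{align}
\end{definition}

\begin{lemma}\label{lem:price}
Let $(\x,\y)$ be a certificate. Set
\[
p_s=v_b(s)-y_b\quad\text{and}\quad w_{bs}=c_d(b,s)+y_d\qquad\text{for each }(b,s,d)\in\x,
\]
and set all other prices and compensations, and all tips, to zero. Then $\x$ is efficient, and $(\p,\w,\mathbf 0,\x)$ is a subsidy-free with-tip equilibrium.
\end{lemma}

\begin{proof}
Every allocation $\x'$ satisfies
\[
W(\x')\le\sum_{(b,s,d)\in\x'}(y_b+y_s+y_d)\le\sum_a y_a\le W(\x),
\]
so $\x$ is efficient. Taking $\x'=\x$ shows that \eqref{eq:cover} is tight on the trades of $\x$, and that agents outside $\x$ have share zero. Tightness gives $p_s=w_{bs}+y_s$ on delivered orders, so $p_s\ge w_{bs}\ge0$ on those orders. It follows also that $p_s\ge y_s$ for every store, since both numbers are zero for an unsold store. Condition (E3) holds by construction.

\emph{Couriers.} Each courier $d$ gets $y_d\ge0$ from her assigned option. Idling and undelivered orders give her at most zero. By \eqref{eq:cover}, any delivered order $(b,s)$ gives her
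\[
w_{bs}-c_d(b,s)=v_b(s)-y_b-y_s-c_d(b,s)\le y_d.
\]
This proves (E1).

\emph{Buyers.} By (E1), a delivered order has minimum tip zero. So each buyer $b$ gets $y_b\ge0$ from her assigned option, which is at least what abstaining gives. Consider any store $s$ not assigned to $b$, so that $w_{bs}=0$. Whatever tips $b$ posts, each courier $d$ can still get at least $y_d$ from her assigned option. Thus $(b,s)$ can maximize the utility of $d$ only if
\[
t_{bs}\ge c_d(b,s)+y_d\ge v_b(s)-y_b-y_s,
\]
where the second inequality is \eqref{eq:cover}. The right side does not depend on $d$, so it is a lower bound on $\ut_{bs}$. Since $p_s\ge y_s$, we get $v_b(s)-p_s-\ut_{bs}\le y_b$. This proves (E2).
\end{proof}

\section{Structured Markets}\label{sec:structure}

We obtain certificates from the classical duality theorem for bipartite matching \citep{Egervary,Kuhn}; see \citet[Chapter 17]{Schrijver}.

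\begin{theorem}[Egerv\'ary]\label{thm:egervary}
In a finite bipartite graph with real edge weights, there are a matching $\mu$ and numbers $z_u\ge0$ on the vertices such that $z_u+z_{u'}$ is at least the weight of $uu'$ for every edge $uu'$, and $\sum_u z_u$ equals the weight of $\mu$. For a graph with $N$ vertices, the Hungarian method finds both with $O(N^3)$ arithmetic operations.\footnote{The theorem is often stated for nonnegative weights. Edges of negative weight can be deleted, since their constraints follow from $z\ge0$.}
\end{theorem}

Write $r^+=\max\{r,0\}$. In the next lemma the three sides may be listed in any order, and $\sigma(i,j,k)$ is the surplus of the trade formed by the agents $i$, $j$, and $k$.

\begin{lemma}\label{lem:split}
Let $I,J,K$ be the three sides of the market. Suppose that $f\colon I\times J\to\mathbb R$ and $g\colon J\times K\to\mathbb R$ satisfy
\begin{equation}\label{eq:chain}
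\sigma(i,j,k)^+=\bigl(f(i,j)+g(j,k)\bigr)^+\quad\text{for all }i\in I,\ j\in J,\ k\in K.
\end{equation}
Then a certificate exists, and it can be computed from $f$ and $g$ with $O((m+n+l)^3)$ operations.
\end{lemma}

\begin{proof}
Let $H$ be the largest of $0$ and all the values of $f$ and $g$. Add a copy $j'$ of each $j\in J$, and form the graph with the following weighted edges, for all $i\in I$, $j\in J$, and $k\in K$:
\begin{center}
\begin{tikzpicture}[v/.style={draw,circle,minimum size=8mm,inner sep=0pt}]
\node[v] (i) at (0,0) {$i$};
\node[v] (j) at (3.8,0) {$j$};
\node[v] (jj) at (6.4,0) {$j'$};
\node[v] (k) at (10.2,0) {$k$};
\draw (i) -- node[above] {$H+f(i,j)$} (j);
\draw (j) -- node[above] {$2H$} (jj);
\draw (jj) -- node[above] {$H+g(j,k)$} (k);
\end{tikzpicture}
\end{center}
The graph is bipartite, with $J\cup K$ as one class. It has at most $2(m+n+l)$ vertices, and no edge weighs more than $2H$. Take $\mu$ and $z$ from Theorem~\ref{thm:egervary}, and define
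\begin{gather*}
\x=\{(i,j,k): ij\in\mu,\ j'k\in\mu,\ f(i,j)+g(j,k)>0\},\\
y_i=z_i,\qquad y_j=z_j+z_{j'}-2H,\qquad y_k=z_k.
\end{gather*}
Since $\mu$ is a matching, $\x$ is an allocation.

The constraint on the edge $jj'$ gives $y_j\ge0$, so all shares are nonnegative. Adding the constraints on $ij$ and $j'k$ gives $y_i+y_j+y_k\ge f(i,j)+g(j,k)$. The left side is nonnegative, so by \eqref{eq:chain} it is at least $\sigma(i,j,k)^+$. This proves \eqref{eq:cover}.

Each edge of $\mu$ meets $\{j,j'\}$ for exactly one $j$, and we group the edges accordingly. If $j$ belongs to a trade $(i,j,k)\in\x$, its group weighs $2H+\sigma(i,j,k)$ by \eqref{eq:chain}. Any other group weighs at most $2H$, because it has at most one edge, or has two edges $ij$ and $j'k$ with $f(i,j)+g(j,k)\le0$. Therefore
\[
\sum_a y_a=\sum_u z_u-2H|J|=\operatorname{weight}(\mu)-2H|J|\le W(\x),
\]
which is \eqref{eq:total}.
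\end{proof}

\subsection{Decomposable Courier Costs}

Following GMP, we consider markets in which one of these two identities holds for all $b$, $s$, and $d$:
\[
\text{(S)}\quad c_d(b,s)=c(b,s)+c_d(s),\qquad\qquad
\text{(B)}\quad c_d(b,s)=c(b,s)+c_d(b).
\]
The terms on the right may have either sign.\footnote{They also need not be supplied with the input. Fix a buyer $b_1$ and a courier $d_1$. If (S) holds, then it holds with $c(b,s)=c_{d_1}(b,s)$ and $c_d(s)=c_d(b_1,s)-c_{d_1}(b_1,s)$. The case (B) is symmetric.}

\begin{theorem}\label{thm:costs}
Consider the markets that satisfy \textup{(S)}, or those that satisfy \textup{(B)}.
\begin{enumerate}
\item[(a)] In each of these markets, every efficient allocation is part of a subsidy-free with-tip equilibrium with zero tips. One such equilibrium, and hence the optimal welfare, can be computed with $O((m+n+l)^3)$ operations.
\item[(b)] For every $\kappa>0$, one of these markets has optimal welfare $1$ and has without-tip equilibria, all of welfare $-\kappa$. Another has no without-tip equilibrium.
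\end{enumerate}
\end{theorem}

\begin{proof}
Under (S), take the stores as the middle side $J$. Under (B), take the buyers. The surplus is then, respectively,
\[
\underbrace{v_b(s)-c(b,s)}_{f(b,s)}+\underbrace{\bigl(-c_d(s)\bigr)}_{g(s,d)}
\qquad\text{or}\qquad
\underbrace{v_b(s)-c(b,s)}_{f(s,b)}+\underbrace{\bigl(-c_d(b)\bigr)}_{g(b,d)}.
\]
Lemma~\ref{lem:split} computes a certificate $(\x,\y)$, and Lemma~\ref{lem:price} turns it into the required equilibrium. If $\x'$ is any other efficient allocation, then $W(\x')=W(\x)$. So $(\x',\y)$ is also a certificate, and Lemma~\ref{lem:price} applies to it. This proves (a).

Examples~\ref{ex:low} and~\ref{ex:none} prove (b). Each has only one courier, and so satisfies both (S) and (B).
\end{proof}

\subsection{Single-Minded Buyers}

Buyers are \emph{single-minded} if each $b$ has a store $s_b$ such that $v_b(s)=0$ for all $s\ne s_b$. Courier costs are now unrestricted.

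\begin{theorem}\label{thm:single}
Both parts of Theorem~\ref{thm:costs} hold for the markets with single-minded buyers.
\end{theorem}

\begin{proof}
Take the buyers as the middle side, with $f(s,b)=v_b(s)$ and $g(b,d)=-c_d(b,s_b)$. If $s=s_b$, then $f(s,b)+g(b,d)=\sigma(b,s,d)$. Otherwise both quantities are at most zero. So \eqref{eq:chain} holds, and (a) follows from the two lemmas as before. The buyers in Examples~\ref{ex:low} and~\ref{ex:none} are single-minded, which gives (b).
\end{proof}

\section{Discussion}

The three structures identified by GMP have a common explanation. In each, the positive part of the surplus is determined by two pairwise terms that share one agent. This makes the three-sided problem a bipartite one, whose dual solution tells the platform what to charge and what to pay. On each trade the platform keeps $p_s-w_{bs}=y_s\ge0$, the share of the store.

The argument leaves some questions open:
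\begin{itemize}
\item Lemma~\ref{lem:price} applies to every market that has a certificate. Which other natural structures guarantee one? Our construction does not cover general costs of the form $c(b,s)+c_d(s)+c_d(b)$, in which all three pairs interact.
\item GMP's Example 4.1 has no efficient with-tip equilibrium, and therefore no certificate. How much welfare can subsidy-free equilibria attain in markets without a certificate?
\end{itemize}

\begin{thebibliography}{99}

\bibitem[Atay and N\'u\~nez(2019)]{AN}
A.~Atay and M.~N\'u\~nez. 2019. Multi-sided assignment games on $m$-partite graphs. \emph{Annals of Operations Research} 279, 271--290.

\bibitem[Egerv\'ary(1931)]{Egervary}
J.~Egerv\'ary. 1931. Matrixok kombinatorius tulajdons\'agair\'ol. \emph{Matematikai \'es Fizikai Lapok} 38, 16--28.

\bibitem[Gonczarowski et~al.(2025)]{GMP}
Y.~A. Gonczarowski, G.~Q. Ma, and D.~C. Parkes. 2025. Pricing with tips in three-sided delivery platforms. arXiv:2507.10872.

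\bibitem[Kuhn(1955)]{Kuhn}
H.~W. Kuhn. 1955. The Hungarian method for the assignment problem. \emph{Naval Research Logistics Quarterly} 2, 83--97.

\bibitem[Ma(2026)]{Ma}
G.~Q. Ma. 2026. \emph{Pricing, Matching, and Bundling: An Equilibrium Analysis of Online Platforms}. Ph.D. dissertation, Harvard University. arXiv:2605.06711.

\bibitem[Oishi and Sakaue(2014)]{OS}
T.~Oishi and S.~Sakaue. 2014. Middlemen in the Shapley--Shubik competitive markets for indivisible goods. \emph{Mathematical Economics Letters} 2, 19--26.

\bibitem[Orden(1956)]{Orden}
A.~Orden. 1956. The transhipment problem. \emph{Management Science} 2, 276--285.

\bibitem[Quint(1991)]{Quint}
T.~Quint. 1991. The core of an $m$-sided assignment game. \emph{Games and Economic Behavior} 3, 487--503.

\bibitem[Schrijver(2003)]{Schrijver}
A.~Schrijver. 2003. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer.

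\bibitem[Shapley and Shubik(1971)]{SS}
L.~S. Shapley and M.~Shubik. 1971. The assignment game I: The core. \emph{International Journal of Game Theory} 1, 111--130.

\bibitem[Stuart(1997)]{Stuart}
H.~W. Stuart, Jr. 1997. The supplier--firm--buyer game and its $m$-sided generalization. \emph{Mathematical Social Sciences} 34, 21--27.

\end{thebibliography}

\end{document}
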